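# ON THE ANGLES OF SELF-SIMILAR 2D SURFACE WATER WAVES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of the self-similar crested water waves introduced by S. Wu, and a short proof of her a priori estimate. Her existence theorem, which prescribes both the angle at the crest and the angle at infinity, is false as stated. We show that the first angle determines the second, and we prove existence for every pair of angles for which it holds.

## 1. Introduction

This paper concerns two dimensional water waves that have a corner and evolve by dilation.

The fluid is inviscid, incompressible and irrotational, and the pressure vanishes on its free surface. Wu [12] neglected gravity and surface tension and studied self-similar flows whose surface makes an angle $\nu\pi$ at the crest and opens to an angle $\mu\pi$ at infinity. She reduced the problem to a nonlocal system on the line and stated two theorems: an a priori estimate [12, Theorem 3.1], and the existence of a solution for all $0<\nu<1/2<\mu\le 2$ [12, Theorem 3.3]. We know of no later proof of these statements. Crests sharper than a right angle have since been studied in the Cauchy problem [8, 1]. Related work on self-similar flows treats the entry of a wedge into water [7], the collision of liquid wedges [11], numerical evidence for corner formation [9], and capillary waves [3].

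The existence theorem of [12] cannot be proved in its stated range. For instance, it fails whenever $\mu=2$, and it fails for $\mu=1$, $\nu\ge 1/3$. We prove the a priori estimate at full strength, and we prove that for each $0<\nu<1/2$ all the conclusions of the existence theorem hold for exactly one $\mu$. Every $\mu\in(1/2,2)$ arises in this way. The construction becomes short once $\mu$ is treated as an unknown.

Sections 2 and 3 recall the system and state the results. Section 4 locates the gap in [12] and describes the method and its sources. Section 5 contains the proofs, which use no result of [12].

## 2. Similarity Laws

We recall from [12] where the system comes from. This section serves only as motivation.

In a Lagrangian coordinate $\alpha$, the surface $Z(\alpha,t)\in\mathbb C$ satisfies $Z_{tt}=iAZ_\alpha$ with $A$ real, and $\bar Z_t$ extends holomorphically into the fluid. The scaling $Z\mapsto c^{-1}Z(c\alpha,ct)$ preserves these conditions, and its invariant solutions have the form $Z=t\zeta(\beta)$, $\beta=\alpha/t$. Take $\beta$ to be arclength from the crest, and let $b(\beta)$ be the tangent angle with its jump at the crest removed. The velocity $W=\zeta-\beta\zeta'$ then satisfies $W'=-i\beta b'\zeta'$.

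Let $\Phi$ map the fluid domain conformally onto the lower half plane, fixing $0$ and $\infty$. Put $h=\Phi\circ\zeta$ and $F=b\circ h^{-1}$. The function
$$x(\overline W\circ h^{-1})'(\zeta\circ h^{-1})'=i\,x\,h^{-1}(h^{-1})'F'$$
is purely imaginary and extends holomorphically. The waves of [12] are those for which it is a constant $i\kappa$. A second relation holds because $\ln (h^{-1})'$ and the tangent angle are the real and imaginary parts of $\ln(\Phi^{-1})'$.

There is one more similarity law: replacing $\Phi$ by $c\Phi$, $c>0$, does not change the wave. We will use this freedom to fix $\kappa$.

## 3. Self-Similar Surface Waves With A Crest

Let $0<\nu<1/2<\mu$, and let $H\varphi(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\varphi(y)}{x-y}\,dy$. Let $\vartheta(x)=\arg(x-i)=\arctan x-\frac\pi2$. This is the continuous branch denoted by $\arctan\frac{-1}{x}$ in [12]. For a real function $g$ on $\mathbb R$, put
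$$G(x)=g(x)+\tfrac12(\mu-\nu)\ln(x^2+1).$$
The system (3.12) of [12] is
$$
\begin{cases}
F'(x)=\dfrac{\kappa}{x\,h^{-1}(x)\,(h^{-1})'(x)},\\[2mm]
(h^{-1})'(x)=|x|^{\nu-1}e^{G(x)},\qquad h^{-1}(0)=0,\\[1mm]
g=H\big(F-(\mu-\nu)\vartheta\big),
\end{cases}\tag{3.1}
$$
where $\kappa>0$ is determined by $\int_{\mathbb R}F'=(\mu-\nu)\pi$. Since $H1=0$, we may take $F(+\infty)=0$.

We call $g$ a *monotone solution* if $g\in C(\mathbb R)\cap L^\infty(\mathbb R)$ solves (3.1) and $G$ is even and nondecreasing on $[0,\infty)$. Both theorems of [12] concern this class.

**Theorem 3.1** (A priori estimate). *Let $0<\nu\le\nu_0<1/2<\mu$, and let $g$ be a monotone solution. Then*
$$1-\nu<\mu<2-3\nu. \tag{3.2}$$
*Moreover, there is $x_0>0$ such that*
$$\big\|G(x)-\tfrac12(\mu-\nu)\ln(x^2+x_0^2)\big\|_{L^\infty(\mathbb R)}\le C, \tag{3.3}$$
*where $C$ depends only on $\nu_0$.*

**Remark 3.2.** Taking $\nu_0=\nu$ in (3.3) gives [12, Theorem 3.1]. The inequalities (3.2) disprove [12, Theorem 3.3] as stated.

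**Theorem 3.3** (Existence). *For every $0<\nu<1/2$ there is $\mu\in(1/2,2)$ for which (3.1) has a monotone solution $g$. The function $G$ is strictly increasing on $[0,\infty)$, and $xg'\in L^\infty(\mathbb R)$.*

The next theorem shows that this construction misses no pair of angles and no monotone solution.

**Theorem 3.4** (Uniqueness). *For each $0<\nu<1/2$, a monotone solution exists for only one value $\mu=\mu_*(\nu)$, and it is unique up to the dilations*
$$G(x)\mapsto G(x/c)+(\mu-\nu)\ln c,\qquad c>0. \tag{3.4}$$
*The function $\mu_*$ is continuous, tends to $2$ as $\nu\to0$, and tends to $1/2$ as $\nu\to1/2$. Its range is $(1/2,2)$.*

**Remark 3.5.** The passage from $g$ back to the flow is described in [12, Remark 3.4]. All crest angles below $\pi/2$ do occur, as quoted in [1, 8]. There is also a wave with $\mu=1$, and by (3.2) its crest is sharper than $\pi/3$. We do not obtain a formula for $\mu_*$, nor do we prove that it is monotone.

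## 4. Discussion

We first locate the gap in [12]. The existence proof there rests on a variant of Schaefer's theorem [12, Theorem 5.1]. It asserts that a compact continuous map $T$ has a fixed point if the solutions of $u=\tau T[u]$, $0\le\tau\le\tau_0$, form a bounded set for some $\tau_0>0$. This is false for $\tau_0<1$, as $T[u]=u+1$ on $\mathbb R$ shows. The bound in [12, Proposition 5.8] is obtained for
$$\tau_0=\min\Big\{\frac{1-2\nu}{2(\mu-\nu)},\ \frac{2\mu-1}{2(\mu-\nu)}\Big\}\le\frac12 .$$
At $\tau=1$, any solution generates an unbounded family by (3.4).

The obstruction can be seen from a formal calculation, which Proposition 5.4 makes rigorous. Put $f=F'$ and $p=x(h^{-1})'/h^{-1}$. Then (3.1) gives $-xf'=(\nu+p+xHf)f$. Integrating, and using $\int xfHf=\frac1{2\pi}(\int f)^2$, we get
$$\frac{\int pf}{\int f}=1-\frac{\mu+\nu}2 .$$
For $\mu=2$ the two sides have opposite signs.

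We therefore prescribe the behavior of $f$ at the crest and leave its integral free. The single inequality $f\le x^{-2\nu}$ then makes the entire image of the fixed point map relatively compact. No homotopy or decay estimate is needed to find a fixed point. An explicit kernel replaces the Hilbert transform estimates of [12], and the exponential decay of integrable log-concave functions replaces the integrations in [12, Proposition 5.8]. Theorems 3.1 and 3.3 are complete at the end of §5.3.

The closest earlier work in method is that of Ahrend and Lenzmann [2] on $(-\Delta)^{1/2}w=Ke^w$, for a given bounded, decaying weight $K$. They prescribe $w(0)$, use a fixed point map on symmetric decreasing functions, restrict the total mass by a Pohozaev identity (see also [5]), and prove uniqueness by linearization and continuation. Our weight is singular and depends on the solution, so their theorems do not apply, and we prove uniqueness by comparing two solutions directly.

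Writing a decreasing density as a mixture of uniform densities is Khinchin's device [6, §V.9]. Weighted integrals of $\varphi H\varphi$ for even $\varphi$, of the kind used in §5.4, are familiar from [4]. From [12] we keep the monotone class, the comparison of $G$ with a convex function of $\ln x$, and the use of Jensen's inequality to bound the arclength from below.

## 5. The Proofs Of The Main Theorems

We use the following standard theorem [10, Theorems 3.20 and 5.28].

**Theorem 5.1** (Schauder–Tychonoff). *Let $X_1$ be a nonempty closed convex subset of a Fréchet space. A continuous map $T:X_1\to X_1$ with relatively compact image has a fixed point.*

Fix $0<\nu<1/2$. In this section, integrals without limits are over $(0,\infty)$. Give $C[0,\infty)$ the topology of locally uniform convergence, and let
$$X_1=\{v\in C[0,\infty): v(0)=0,\ v\text{ is nondecreasing}\}.$$
For $v\in X_1$ define
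$$s(x)=\int_0^x y^{\nu-1}e^{v(y)}dy,\qquad f=\frac1{\nu xss'},\qquad T[v](x)=\frac1\pi\int\ln\Big|1-\frac{x^2}{y^2}\Big|f(y)\,dy. \tag{5.1}$$
The substitution $y=xr^{1/\nu}$ in $s$ gives
$$\frac1{f(x)}=x^{2\nu}\int_0^1e^{v(x)+v(xr^{1/\nu})}\,dr,\qquad\text{so}\qquad e^{-2v}\le x^{2\nu}f\le e^{-v}\le1. \tag{5.2}$$
Thus $f$ is continuous and decreases to $0$, and $dm(a)=-\frac2\pi a\,df(a)$ is a nonzero positive measure on $(0,\infty)$. Since $f(y)=\frac\pi2\int_y^\infty a^{-1}dm(a)$, Fubini's theorem gives
$$\frac2\pi\int\varphi f=\int\Big(\frac1a\int_0^a\varphi\Big)dm(a) \tag{5.3}$$
whenever $\varphi\ge0$ or $\varphi f\in L^1$. In particular,
$$\lambda:=\frac2\pi\int f=\int dm\in(0,\infty],\qquad T[v](x)=\int L(x/a)\,dm(a), \tag{5.4}$$
where
$$L(r)=\frac12\int_0^1\ln\Big|1-\frac{r^2}{y^2}\Big|dy=\frac{(1+r)\ln(1+r)+(1-r)\ln|1-r|}2 .$$
We write $k(r)=rL'(r)$, $\bar k(r)=\frac1r\int_0^rk$, and $\ln_+=\max(\ln,0)$.

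### 5.1. The continuity and compactness of $T$

**Lemma 5.2.** *The function $L$ is strictly increasing, and*
$$\ln_+r\le L(r)\le1+\ln_+r,\qquad \bar k(r)+\bar k(1/r)=1,\qquad \bar k\le\min(1,k).$$

*Proof.* We have $L'(r)=\frac12\ln\big|\frac{1+r}{1-r}\big|=L'(1/r)>0$. Hence $k$ increases on $(0,1)$, and $k(r)=1+\frac1{3r^2}+\frac1{5r^4}+\cdots$ for $r>1$. So $L$ increases from $0$ to $\ln2$ on $[0,1]$, and $L(r)-\ln r$ increases from $\ln 2$ to its limit $1$ on $[1,\infty)$.

Integration gives $\bar k(r)=\frac12+\frac12(r-r^{-1})L'(r)$. This proves the identity, and hence $\bar k\le1$. Finally, $\bar k\le k$ holds on $(0,1)$ because $k$ increases there, and on $(1,\infty)$ because $k>1$ there. $\square$

**Proposition 5.3.** *$T$ has a fixed point in $X_1$. Every fixed point is strictly increasing.*

*Proof.* Let $K_x(y)=\frac1\pi y^{-2\nu}\ln|1-x^2/y^2|$. Then $K_1\in L^1$ and $K_x(y)=x^{-2\nu}K_1(y/x)$, so $\|K_x\|_1=x^{1-2\nu}\|K_1\|_1$. Dilations act continuously on $L^1$, so $x\mapsto K_x$ is continuous from $[0,\infty)$ to $L^1$. By (5.2), for every $v\in X_1$,
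$$|T[v](x)-T[v](x')|\le\|K_x-K_{x'}\|_1,\qquad T[v](0)=0.$$
The Arzelà–Ascoli theorem shows that $T[X_1]$ is relatively compact. By (5.2) and dominated convergence, $T$ is continuous. By (5.4) and Lemma 5.2, $T[v]$ is strictly increasing. Thus $T[X_1]\subset X_1$, and Theorem 5.1 applies. $\square$

### 5.2. The angle at infinity

Let $v$ be any fixed point. By (5.4) and Tonelli's theorem, $v$ is locally absolutely continuous, and
$$w(x):=xv'(x)=\int k(x/a)\,dm(a)\ \ \text{a.e.},\qquad \frac1x\int_0^xw=\int\bar k(x/a)\,dm(a). \tag{5.5}$$
Put $p=xs'/s$. Since $v$ is strictly increasing and $v(0)=0$, we have $\nu<p\le\nu e^v$. In particular $p(0+)=\nu$, and $p$ is not constant. Logarithmic differentiation of $f=1/(\nu sx^\nu e^v)$ gives
$$-xf'=(\nu+p+w)f,\qquad\text{that is,}\qquad dm=\frac2\pi(\nu+p+w)f\,dx. \tag{5.6}$$

**Proposition 5.4.** *For every fixed point, $\lambda$ is finite, and $\mu:=\nu+\lambda$ satisfies*
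$$\frac{\int pf}{\int f}=1-\frac{\mu+\nu}2,\qquad 1-\nu<\mu<2-3\nu. \tag{5.7}$$

*Proof.* If $\lambda>1$, choose $R$ with $m((0,R))\ge1$. For $x\ge R$, (5.4) gives $v(x)\ge\ln(x/R)$, and then $f(x)\le Rx^{-1-2\nu}$ by (5.2). So $\lambda<\infty$ in all cases.

By (5.3), (5.5) and the identity in Lemma 5.2,
$$\frac2\pi\int wf=\iint\bar k(a'/a)\,dm(a)\,dm(a')=\frac{\lambda^2}2 .$$
Taking total masses in (5.6) gives $\lambda=\nu\lambda+\frac2\pi\int pf+\frac12\lambda^2$. This is the identity in (5.7).

Next, $pf=1/(\nu s^2)$ decreases to $0$. Tonelli's theorem and the Cauchy–Schwarz inequality give
$$\int pf=-\int x(pf)'=2\int p^2f>2\,\frac{(\int pf)^2}{\int f}.$$
Hence $\nu<\int pf\big/\int f<1/2$, which gives the inequalities in (5.7). $\square$

### 5.3. A priori estimate

**Proposition 5.5.** *Let $\nu\le\nu_0<1/2$. There are $C,\delta>0$, depending only on $\nu_0$, such that every fixed point satisfies*
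$$f\le C\min(x^{-2\nu_0},x^{-1-\delta}),\qquad |v-\lambda\ln_+x|\le C,\qquad p\le C. \tag{5.8}$$
*Moreover, $w=xv'$ is bounded and continuous on $(0,\infty)$.*

*Proof.* Let $u(x)=\int\ln_+(x/a)\,dm(a)$. This is a convex function of $\xi=\ln x$. Since $\lambda<2$, Lemma 5.2 gives $0\le u\le v\le u+2$. Define $\tilde f$ by the formula in (5.2) with $u$ in place of $v$, so that $f\le\tilde f\le e^4f$.

An integral of log-convex functions is log-convex, by Hölder's inequality. Hence $\rho(\xi)=e^\xi\tilde f(e^\xi)$ is log-concave. It satisfies
$$\int_{\mathbb R}\rho\le\pi e^4,\qquad e^{-2v(1)}\le\rho(0)\le1,$$
and $v(1)\le\|K_1\|_1\le C$. Therefore $\rho(\xi_1)\le\rho(0)/e$ for some $0<\xi_1\le N$, where $N$ depends only on $\nu_0$. Log-concavity gives $\rho(\xi)\le e^{-\xi/N}$ for $\xi\ge N$. Together with $f\le x^{-2\nu}$, this proves the first bound, with $\delta=1/N$.

We have $|\ln_+(x/a)-\ln_+x|\le|\ln a|\le1+\frac1a\int_0^a|\ln y|\,dy$. Hence, by (5.3),
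$$|v(x)-\lambda\ln_+x|\le2+\lambda+\frac2\pi\int|\ln y|f(y)\,dy\le C.$$
Also $s(x)\ge\int_{x/2}^xs'\ge\frac12x^\nu e^{v(x/2)}$, so $p\le2e^{v(x)-v(x/2)}\le C$.

For the last assertion, use convolution on the multiplicative group $(0,\infty)$ with measure $dx/x$. The function $k_0=k-\mathbf 1_{(1,\infty)}$ is $O(r^2)$ at $0$, is $O(r^{-2})$ at $\infty$, and has a logarithmic singularity at $1$. So $k_0\in L^1\cap L^2$. Since $m$ is finite,
$$w(x)=m((0,x))+(k_0*m)(x)$$
belongs to $L^\infty+L^2$. As $p$ and $xf$ are bounded, (5.6) shows that $m$ has a density in $L^\infty+L^2$. It follows that $k_0*m$, and with it $w$, is bounded and continuous. $\square$

*Proof of Theorems 3.1 and 3.3.* We first rewrite (3.1). Let $\mu>1/2$, and let $g$ be bounded and continuous, with $G$ even and nondecreasing on $[0,\infty)$. Define $h^{-1}$, $\kappa$ and $F$ by the first two equations of (3.1) and the normalizations that follow it. Then $F'=O(|x|^{-2\nu})$ at $0$ and $F'=O(|x|^{-2\mu})$ at infinity. So $\varphi=F-(\mu-\nu)\vartheta$ is Hölder continuous and decays like a power at $\pm\infty$. Integration by parts gives $H\varphi(x)=\frac1\pi\int_{\mathbb R}\ln|x-y|\,\varphi'(y)\,dy$. Since
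$$\frac1\pi\int_{\mathbb R}\frac{\ln|x-y|}{1+y^2}\,dy=\frac12\ln(1+x^2),$$
the third equation of (3.1) is equivalent to the pair
$$G(0)=\frac2\pi\int F'(y)\ln y\,dy,\qquad G(x)-G(0)=\frac1\pi\int\ln\Big|1-\frac{x^2}{y^2}\Big|F'(y)\,dy. \tag{5.9}$$
Adding a constant to $G$ changes $\kappa$ but not $F'$. Thus the first equation only fixes that constant.

For $x_0>0$, put $v(x)=G(x_0x)-G(0)\in X_1$. By (5.1),
$$x_0F'(x_0x)=c_0f(x),\qquad c_0=\nu\kappa e^{-2G(0)}x_0^{1-2\nu}.$$
Integration gives $c_0\lambda=\mu-\nu$, and the second equation in (5.9) reads $v=c_0T[v]$.

Suppose that $g$ is a monotone solution. Choose $x_0$ so that $c_0=1$. Then $v$ is a fixed point with $\lambda=\mu-\nu$, and Proposition 5.4 gives (3.2). By (5.9),
$$G(x)=v(|x|/x_0)+\lambda\ln x_0+\frac2\pi\int f(y)\ln y\,dy. \tag{5.10}$$
Now (3.3) follows from (5.8). This proves Theorem 3.1.

Conversely, take a fixed point $v$ from Proposition 5.3 and put $\mu=\nu+\lambda$. By Proposition 5.4, $1/2<\mu<2$. Define $G$ by (5.10), with any $x_0>0$. By Proposition 5.5, both $g$ and $xg'$ are bounded. The relation $c_0\lambda=\mu-\nu$ forces $c_0=1$, so both equations in (5.9) hold. This proves Theorem 3.3. $\square$

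### 5.4. Uniqueness

Here we also use M. Riesz's theorem: for $1<q<\infty$, $H$ is bounded on $L^q(\mathbb R)$, and $\int_{\mathbb R}\varphi H\chi=-\int_{\mathbb R}\chi H\varphi$ for $\varphi\in L^q$, $\chi\in L^{q/(q-1)}$.

**Lemma 5.6.** *For every fixed point, $n=f/x$ satisfies $-xn'\ge2pn$.*

*Proof.* Let $\sigma=\nu+\frac1x\int_0^xw$. By (5.5) and Lemma 5.2, $0<\sigma\le\mu<2$ and $\sigma\le\nu+w$. Jensen's inequality gives
$$\frac1{p(x)}=\frac1x\int_0^x\frac{s'(y)}{s'(x)}\,dy\ge\exp\Big(\frac1x\int_0^x\ln\frac{s'(y)}{s'(x)}\,dy\Big)=e^{1-\sigma}.$$
On $[0,2]$ we have $e^{\sigma-1}\le1+\sigma$, by convexity and $e<3$. Thus $p\le1+\nu+w$, and (5.6) gives $-xn'/n=1+\nu+w+p\ge2p$. $\square$

**Proposition 5.7.** *$T$ has only one fixed point in $X_1$.*

*Proof.* Let $v_1,v_2$ be fixed points, with associated functions $s_i,f_i,p_i,n_i$. Put
$$\gamma=v_1-v_2,\qquad \eta=\ln\frac{s_1}{s_2},\qquad \psi=\ln\frac{f_2}{f_1}=\gamma+\eta,\qquad \varphi=f_1-f_2 .$$

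*Step 1. Behavior at the crest.* Suppose $|\gamma|\le Cx^\ell$ on $(0,\infty)$ for some $\ell>0$. By the proof of Proposition 5.3, this holds for $\ell=1-2\nu$. Then $|\eta|\le Cx^\ell$, $|\psi|\le2Cx^\ell$ and $|\varphi|\le2Cx^{\ell-2\nu}$. If $\ell<1$, inserting the last bound in (5.1) gives $|\gamma|\le C'x^{\ell+1-2\nu}$. After finitely many steps we reach $\ell\ge1$. Hence $\eta,\psi=O(x)$ and $\varphi=O(x^{1-2\nu})$ as $x\to0$.

*Step 2. An orthogonality relation.* Extend $\varphi$ evenly. Then $\varphi\in L^1\cap L^\infty(\mathbb R)$, and $\chi=\varphi/x\in L^q(\mathbb R)$ for $1\le q<1/(2\nu)$. Since $\gamma(x)=\frac1\pi\int_{\mathbb R}\ln|1-x/y|\,\varphi(y)\,dy$, we have $\gamma'=H\varphi$. Since $\chi$ is odd, $xH\chi-H\varphi=\frac1\pi\int_{\mathbb R}\chi=0$. Therefore
$$\int_{\mathbb R}\chi H\varphi=\int_{\mathbb R}\varphi H\chi=-\int_{\mathbb R}\chi H\varphi .$$
The integrand $\chi H\varphi$ is even and integrable, so
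$$\int(n_2-n_1)\gamma'\,dx=0. \tag{5.11}$$

*Step 3. Comparison.* Put
$$\omega(z)=e^{|z|}-1-|z|,\qquad n=\min(n_1,n_2),\qquad E=n\big[\omega(\psi)+\tfrac12\omega(2\eta)\big].$$
The function $E$ is locally Lipschitz on $(0,\infty)$, and $E=O(x^{1-2\nu})$ at $0$ by Step 1. It also tends to $0$ at infinity. Indeed, $ne^{|\psi|}=\max(n_1,n_2)\to0$, and $ne^{2|\eta|}\to0$ because $n_is_i^2=1/(\nu xp_i)\to0$ and $s_i\to\infty$.

Since $n\omega'(\psi)=n_2-n_1$ and $\psi'=\gamma'+\eta'$, at every point where $n$ is differentiable we have
$$E'-(n_2-n_1)\gamma'=n'\big[\omega(\psi)+\tfrac12\omega(2\eta)\big]+n\big[\omega'(\psi)+\omega'(2\eta)\big]\eta'. \tag{5.12}$$
We claim that the last term is at most $-n'\omega(\psi)$. The claim is symmetric in the two solutions, so assume $\psi\ge0$ at the point in question. Then $n=n_1$ there, and $n'=n_1'$ because $n_1-n$ attains its minimum. With $P=e^\psi\ge1$ and $B=e^{2\eta}$, we have
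$$x\eta'=p_1-p_2=p_1\,\frac{P-B}P$$
and
$$\big[\omega'(\psi)+\omega'(2\eta)\big](P-B)\le(P+B-2)(P-B)=(P-1)^2-(B-1)^2 .$$
Here equality holds if $B\ge1$. If $B<1$, the inequality follows from $\omega'(2\eta)=1-B^{-1}\le B-1$ and $P>B$. Also $(P-1)^2/P=2\cosh\psi-2\le2\omega(\psi)$. So the last term of (5.12) is at most $2p_1n_1\omega(\psi)/x$, and Lemma 5.6 proves the claim.

We have shown that
$$E'\le(n_2-n_1)\gamma'+\tfrac12n'\omega(2\eta)\quad\text{a.e.}$$
Integrating and using (5.11) gives $\int(-n')\,\omega(2\eta)\le0$. Since $n'<0$ a.e., $\eta\equiv0$. Thus $s_1=s_2$, and $v_1=v_2$. $\square$

*Proof of Theorem 3.4.* Every monotone solution has the form (5.10), with $v$ a fixed point and $\mu=\nu+\lambda$. So Proposition 5.7 gives both uniqueness assertions.

Let $\nu_j\to\nu\in(0,1/2)$, with $\nu_j\le\nu_0<1/2$, and let $v_j$ be the corresponding fixed points. By (5.8), $f_j\le Cx^{-2\nu_0}$. As in Proposition 5.3, the $v_j$ form a relatively compact set. Along any convergent subsequence, (5.2), (5.8) and dominated convergence show that the limit is the fixed point for $\nu$, and that $\int f_j\to\int f$. Hence $\mu_*$ is continuous.

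The limit as $\nu\to1/2$ follows from (5.7). As $\nu\to0$, the bounds (5.8) hold uniformly, and $p\le\nu e^v\to0$ pointwise. By dominated convergence $\int pf\to0$, while $\int f=\frac\pi2\lambda>\frac\pi2(1-2\nu)$. The identity in (5.7) then gives $\mu_*(\nu)\to2$. By (3.2) and the intermediate value theorem, the range of $\mu_*$ is $(1/2,2)$. $\square$
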